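\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage{mathptmx}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\bb}{\mathbf b}
\newcommand{\gb}{\mathbf g}
\newcommand{\vb}{\mathbf v}
\newcommand{\wb}{\mathbf w}
\newcommand{\xb}{\mathbf x}
\newcommand{\yb}{\mathbf y}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\hei}{ht}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof of the classification of Gorenstein simplices with $h^*$-polynomial $1+t^k+\cdots+t^{(v-1)k}$}
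\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsuchiya recently classified the Gorenstein simplices with $h^*$-polynomial
$1+t^k+\cdots+t^{(v-1)k}$ and proved a conjecture of Hibi, Tsuchiya and Yoshida
on their number. We give a short proof of both the classification and the
counting formula. A single comparison of heights shows that the elements of the
finite group of such a simplex have mixed radix expansions that are valid over
the real numbers. The relations among the generators then follow from the
inequality $n\le 2(n-1)$ for $n\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

One of the basic questions of Ehrhart theory asks which lattice polytopes have a
prescribed $h^*$-polynomial. This paper concerns simplices and the polynomial
\begin{equation}\label{eq:hstar}
1+t^k+t^{2k}+\cdots+t^{(v-1)k},
\end{equation}
where $k\ge1$ and $v\ge2$ are integers, fixed throughout. The answer in this
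case is known, and our aim is to derive it by a much shorter argument.

Let us fix some terms. A \emph{lattice polytope} $\Pc\subset\RR^d$ is the convex
hull of finitely many points of $\ZZ^d$. Two such polytopes are
\emph{unimodularly equivalent} if an affine automorphism of $\ZZ^d$ carries one
to the other. When $\dim\Pc=d$, the \emph{$h^*$-polynomial} is defined by
\[
1+\sum_{n\ge1}|n\Pc\cap\ZZ^d|\,t^n=\frac{h^*(\Pc,t)}{(1-t)^{d+1}};
\]
see \cite{BeckRobins}. A polytope equivalent to
$\conv(\Pc\times\{0\},(0,\ldots,0,1))$ for some $\Pc$ is a \emph{lattice
pyramid}. It has the same $h^*$-polynomial as $\Pc$, so lattice pyramids are
left out of the classification. Finally, $\Pc$ is \emph{Gorenstein} if some
positive integer multiple of $\Pc$ is equivalent to a reflexive polytope. This
happens exactly when $h^*(\Pc,t)$ is palindromic \cite{DeNegriHibi}. In
particular, every lattice simplex with $h^*$-polynomial \eqref{eq:hstar} is
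Gorenstein.

Let $\Sc(v,k)$ be the set of unimodular equivalence classes of Gorenstein
simplices, other than lattice pyramids, with $h^*$-polynomial \eqref{eq:hstar}.
Tsuchiya \cite{TsuchiyaPrime} determined $\Sc(v,k)$ for prime $v$. Hibi,
Tsuchiya and Yoshida \cite{HTY} treated products of two primes, and conjectured
that $|\Sc(v,k)|$ is always determined by the lattice $D_v$ of divisors of $v$.
Tsuchiya \cite{Tsuchiya} settled the conjecture by proving the two theorems
below. A \emph{strict divisor chain} of length $s$ is a sequence of integers
$1=M_0<M_1<\cdots<M_s$ in which each term divides the next.

\begin{Theorem}[{\cite[Theorem~1.1]{Tsuchiya}}]\label{thm:classification}
There is an explicit bijection between $\Sc(v,k)$ and the set of pairs
consisting of
\begin{enumerate}[(i)]
\item a strict divisor chain $1=M_0<M_1<\cdots<M_s=v$, and
\item a sequence of sets $J_1,\ldots,J_s$ with $J_j\subseteq\Lc_{j-1}$ for all
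$j$, where
\[
\Lc_0=\emptyset,\qquad \Lc_j=(\Lc_{j-1}\setminus J_j)\cup\{j\}.
\]
\end{enumerate}
\end{Theorem}

Here we use the integer $j$ for the formal symbol $\ell_j$ of \cite{Tsuchiya}.

\begin{Theorem}[{\cite[Theorem~1.2]{Tsuchiya}}]\label{thm:counting}
If $c_s(D_v)$ is the number of strict divisor chains of length $s$ that end at
$v$, then
\[
|\Sc(v,k)|=\sum_{s\ge1}c_s(D_v)\,s!.
\]
Hence $|\Sc(v,k)|$ is determined by $D_v$ alone.
\end{Theorem}

The proof in \cite{Tsuchiya}, which is the only earlier one known to us, studies
the finite group attached to a simplex. It builds a tower of quotient groups
with induced height functions and lifts it to a chain of subgroups. It then
classifies one-step extensions by computing height sums over cosets, and
identifies the admissible extensions by a further induction. We use the same
groups and arrive at the same bijection, but we add their elements as real
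vectors instead of modulo $1$. The chain of subgroups then comes from one
comparison of heights (Lemma~\ref{lem:digits}). All the relations are determined
at once by the fact that one particular vector lies in the unit cube
(Proposition~\ref{prop:converse}). Quotient heights and the classification of
extensions are not needed, and we use no lemma of \cite{Tsuchiya} or \cite{HTY}
beyond the standard correspondence between simplices and groups.

Several ingredients have earlier sources. The construction in Section~3 is that
of \cite[Sections~3 and~4]{Tsuchiya}, written as a system of linear equations.
The observation that distinct heights force heights to add is used in
\cite[Sections~3 and~4]{HTY} for the element of height $k$, for $v=pq$, and for
certain cyclic groups. Lemma~\ref{lem:digits} carries it out in general, in the
spirit of de~Bruijn's work on number systems \cite{deBruijn}. The equations
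\eqref{eq:relations} have the forest shape familiar from Watanabe's
classification of abelian quotient complete intersections \cite{Watanabe,DHZ},
although that theory plays no part in the proof.

Section~2 translates the problem into one about finite groups. In Section~3 we
attach a group to each pair in Theorem~\ref{thm:classification} and recover the
pair from the group. Section~4 shows that no other groups occur. The two
theorems are deduced in Section~5, and Section~6 contains examples.

\section{Preliminaries}

This section sets up the language of finite groups and fixes our notation for
divisor chains.

\subsection{Lattice simplices and finite groups}

Write $[m]=\{1,\ldots,m\}$ and $\mathbf 1=(1,\ldots,1)$. For $\xb\in\RR^m$, let
$\xb(a)$ be its $a$-th coordinate, let $\hei(\xb)=\sum_a\xb(a)$ be its
\emph{height}, and let $\overline{\xb}\in[0,1)^m$ be the vector of fractional
parts of its coordinates. Inequalities between vectors, strict or not, are
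meant in every coordinate. \emph{Sums and multiples of vectors are always taken
in $\RR^m$.}

By a \emph{group} in $[0,1)^m$ we mean a finite subgroup under the operation
$(\xb,\yb)\mapsto\overline{\xb+\yb}$. Equivalently, it is a finite set
$G\subset[0,1)^m$ such that $G+\ZZ^m$ is a subgroup of $\RR^m$. An index
$a\in[m]$ is a \emph{zero coordinate} of $G$ if $\xb(a)=0$ for every $\xb\in G$.
A lattice simplex $\Delta\subset\RR^{m-1}$ with $m$ vertices
$\vb_1,\ldots,\vb_m$ gives the group
\[
\Lambda_\Delta=\Bigl\{\xb\in[0,1)^m:\ \sum_{a=1}^m\xb(a)\,(\vb_a,1)\in\ZZ^m\Bigr\}.
\]
We quote the following standard facts; see also \cite[Section~1]{HTY}.

\begin{Proposition}[{\cite[Section~2]{BH}, \cite[Corollary~3.11]{BeckRobins},
\cite[Lemma~12]{Nill}}]\label{prop:dictionary}
For $m\ge2$, the map $\Delta\mapsto\Lambda_\Delta$ induces a bijection from the
unimodular equivalence classes of $(m-1)$-dimensional lattice simplices to the
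groups in $[0,1)^m$ with integer heights, taken up to permutation of
coordinates. One has
\[
h^*(\Delta,t)=\sum_{\xb\in\Lambda_\Delta}t^{\hei(\xb)},
\]
and $\Delta$ is a lattice pyramid exactly when $\Lambda_\Delta$ has a zero
coordinate.
\end{Proposition}

The inverse map sends $G$ to the convex hull of the unit vectors of $\RR^m$,
viewed in the affine lattice $\{\xb\in G+\ZZ^m:\hei(\xb)=1\}$.

Following \cite{Tsuchiya}, we say that $G$ has \emph{type $(v,k)$} if $\hei$ is
a bijection from $G$ to $\{0,k,\ldots,(v-1)k\}$. Thus $\Sc(v,k)$ is identified
with the set of groups of type $(v,k)$ without zero coordinates, up to
permutation of coordinates.

\subsection{Divisor chains and digits}

We call a pair as in Theorem~\ref{thm:classification} a \emph{datum}. Condition
(ii) there is equivalent to the following one:
\begin{equation}\label{eq:disjoint}
J_j\subseteq[j-1]\text{ for all }j,\quad\text{and}\quad
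J_1,\ldots,J_s\text{ are pairwise disjoint}.
\end{equation}
Indeed, under either condition, induction on $j$ gives
$\Lc_j=[j]\setminus(J_1\cup\cdots\cup J_j)$.

For a strict divisor chain we always put $n_j=M_j/M_{j-1}\ge2$. Every integer in
$\{0,\ldots,M_j-1\}$ has a unique \emph{mixed radix expansion}
$\sum_{i\le j}r_iM_{i-1}$ with integer digits $0\le r_i<n_i$. Given vectors
$\gb_1,\gb_2,\ldots$ with $\hei(\gb_i)=M_{i-1}k$, we set $G_0=\{\mathbf 0\}$ and
\begin{equation}\label{eq:Gj}
G_j=\{r_1\gb_1+\cdots+r_j\gb_j:\ r_i\in\ZZ,\ 0\le r_i<n_i\}\subset\RR^m.
\end{equation}
By the existence and uniqueness of mixed radix expansions,
\begin{equation}\label{eq:heights}
\hei\text{ is a bijection from $G_j$ to }\{0,k,\ldots,(M_j-1)k\}.
\end{equation}

\section{Construction of the groups}

In this section we associate a group with each datum, and we check that the
group remembers the datum.

Fix a datum. Choose pairwise disjoint sets $B_1,\ldots,B_s$ with union $[m]$,
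for the appropriate $m$, such that
\begin{equation}\label{eq:sizes}
|B_j|=\Bigl(M_j-\sum_{i\in J_j}M_{i-1}\Bigr)k.
\end{equation}
These numbers are positive, since $\sum_{i\in J_j}M_{i-1}$ is the mixed radix
expansion of an integer less than $M_{j-1}$. Let $\bb_j\in\{0,1\}^m$ be the
indicator vector of $B_j$, and define $\gb_1,\ldots,\gb_s\in\RR^m_{\ge0}$
successively by
\begin{equation}\label{eq:relations}
n_j\gb_j=\bb_j+\sum_{i\in J_j}\gb_i.
\end{equation}
By \eqref{eq:sizes} and induction, $\hei(\gb_j)=M_{j-1}k$. We call the set
$G=G_s$ given by \eqref{eq:Gj} the \emph{group of the datum}. Another choice of
the sets $B_j$ only permutes its coordinates.

\begin{Proposition}\label{prop:construction}
The set $G$ is a group of type $(v,k)$ without zero coordinates. The datum is
determined by the class of $G$ under permutation of coordinates.
\end{Proposition}

\begin{proof}
Let $R=[s]\setminus(J_1\cup\cdots\cup J_s)$. Since the $J_j$ are disjoint,
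summing \eqref{eq:relations} over $j$ gives
\[
\sum_{j=1}^s(n_j-1)\gb_j=\mathbf 1-\sum_{i\in R}\gb_i.
\]
Let $a\in[m]$. As $a$ lies in some $B_j$, there is an index $i$ with
$\gb_i(a)>0$. The largest such index belongs to $R$, because $i\in J_j$ implies
$j>i$ and $\gb_j\ge\gb_i/n_j$. Hence $\sum_j(n_j-1)\gb_j<\mathbf 1$. Therefore
$G\subset[0,1)^m$, and $G$ has no zero coordinate.

If $L=G_{j-1}+\ZZ^m$ is a subgroup of $\RR^m$, then $n_j\gb_j\in L$ by
\eqref{eq:relations}, so $G_j+\ZZ^m=L+\ZZ\gb_j$ is a subgroup as well. By
induction, each $G_j$ is a group, generated by $G_{j-1}$ and $\gb_j$. By
\eqref{eq:heights}, $G$ has type $(v,k)$.

To recover the datum, consider for $1\le M\le v$ the set of elements of $G$ of
height less than $Mk$. For $M=M_j$ it is the subgroup $G_j$. For $M_{j-1}<M<M_j$
it is a proper subset of $G_j$ containing $G_{j-1}$ and $\gb_j$, so it is not a
subgroup. This determines the chain, and then $\gb_j$ is the element of height
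$M_{j-1}k$. Finally, $\overline{n_j\gb_j}=\sum_{i\in J_j}\gb_i$ has height
$k\sum_{i\in J_j}M_{i-1}$, which determines $J_j$ by the uniqueness of digits.
Only heights and the group law were used, and permutations of coordinates
preserve both.
\end{proof}

\section{Expansions and relations}

In this section we start from an arbitrary group of type $(v,k)$. The first step
is to expand its elements in digits, with no reduction modulo $1$.

\begin{Lemma}\label{lem:digits}
Let $G$ be a group of type $(v,k)$. There is a strict divisor chain
$1=M_0<\cdots<M_s=v$ with the following property. If $\gb_j\in G$ is the element
of height $M_{j-1}k$, then each set $G_j$ in \eqref{eq:Gj} is a subgroup of $G$,
and $G_s=G$.
\end{Lemma}

\begin{proof}
Start with $M_0=1$ and $G_0=\{\mathbf 0\}$. Suppose that $M_0,\ldots,M_{j-1}$
have been chosen, that $G_{j-1}$ is a subgroup of $G$, and that $M_{j-1}<v$. Let
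$\gb_j\in G$ have height $M_{j-1}k$. By \eqref{eq:heights},
$\gb_j\notin G_{j-1}$, so its order $n_j$ in $G/G_{j-1}$ is at least $2$. Put
$M_j=n_jM_{j-1}$.

As $\yb$ runs over the $M_j$ vectors of $G_j$, the vector $\overline{\yb}$ runs
once over the subgroup of $G$ generated by $G_{j-1}$ and $\gb_j$. The heights of
the vectors $\overline{\yb}$ are therefore $M_j$ distinct nonnegative multiples
of $k$. Together with \eqref{eq:heights}, this gives
\[
\sum_{\yb\in G_j}\hei(\overline{\yb})\ \ge\ 0+k+\cdots+(M_j-1)k
\ =\ \sum_{\yb\in G_j}\hei(\yb).
\]
But $\overline{\yb}\le\yb$, since $\yb\ge\mathbf 0$. Hence $\overline{\yb}=\yb$
for all $\yb\in G_j$, and $G_j$ is a subgroup of $G$ of order $M_j$. The orders
increase strictly, so after finitely many steps $M_s=v$ and $G_s=G$.
\end{proof}

The second step is to find the relations among the vectors $\gb_j$.

\begin{Proposition}\label{prop:converse}
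Every group $G\subset[0,1)^m$ of type $(v,k)$ without zero coordinates is the
group of a datum.
\end{Proposition}

\begin{proof}
Take the chain and the vectors $\gb_j$ from Lemma~\ref{lem:digits}. Since
$G_j/G_{j-1}$ has order $n_j$, we have $\overline{n_j\gb_j}\in G_{j-1}$. Thus
\begin{equation}\label{eq:general}
n_j\gb_j=\bb_j+\sum_{i<j}r_{ij}\gb_i
\qquad\text{with}\quad \bb_j\in\ZZ^m_{\ge0},\quad r_{ij}\in\ZZ_{\ge0}.
\end{equation}
Here $\bb_j=n_j\gb_j-\overline{n_j\gb_j}$. It is nonzero, because $n_j\gb_j$ has
height $M_jk$ and so does not lie in $G_{j-1}$.

The vector $\wb=\sum_j(n_j-1)\gb_j$ belongs to $G_s=G$, so $\wb<\mathbf 1$. We
combine this twice with the inequality $n_j\le2(n_j-1)$. First,
\[
\sum_j\bb_j\ \le\ \sum_jn_j\gb_j\ \le\ 2\wb\ <\ 2\cdot\mathbf 1.
\]
Hence the $\bb_j$ are the indicator vectors of pairwise disjoint nonempty sets
$B_j\subseteq[m]$.

Second, fix $i$ and choose $a\in B_i$. By \eqref{eq:general}, we have
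$\gb_i(a)\ge1/n_i$, and $n_j\gb_j(a)\ge r_{ij}\gb_i(a)\ge r_{ij}/n_i$ for $j>i$.
Therefore
\[
2\ >\ 2\wb(a)\ \ge\ 2(n_i-1)\gb_i(a)+\sum_{j>i}n_j\gb_j(a)
\ \ge\ 2+\frac1{n_i}\Bigl(\sum_{j>i}r_{ij}-2\Bigr),
\]
and so $\sum_{j>i}r_{ij}\le1$. Thus every $r_{ij}$ is $0$ or $1$, and the sets
$J_j=\{i<j:r_{ij}=1\}$ are pairwise disjoint. By \eqref{eq:disjoint}, they form
a datum together with the chain.

Now \eqref{eq:general} is exactly \eqref{eq:relations}, and taking heights gives
\eqref{eq:sizes}. At a coordinate outside $B_1\cup\cdots\cup B_s$, all $\gb_j$
vanish by \eqref{eq:relations} and induction. Since $G$ has no zero coordinate,
the sets $B_j$ cover $[m]$. Hence $G$ is the group of this datum.
\end{proof}

\section{Classification and counting}

Both theorems of the introduction now follow directly.

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
By Propositions~\ref{prop:dictionary} and~\ref{prop:construction}, sending a
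datum to its group defines an injective map from the set of data to $\Sc(v,k)$.
This map is surjective by Proposition~\ref{prop:converse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
Fix a chain of length $s$. To choose sets as in \eqref{eq:disjoint} is to decide,
independently for each $i\in[s]$, whether $i$ is placed in one of
$J_{i+1},\ldots,J_s$ or in none of them. There are $s-i+1$ options for $i$, so
the chain belongs to $s!$ data. Summing over all chains and applying
Theorem~\ref{thm:classification} gives the formula.
\end{proof}

\section{Examples}

We close by solving \eqref{eq:relations} for short chains. Each $\gb_j$ is
constant on each of $B_1,\ldots,B_s$, so we record one entry per set.

\begin{Example}[Chains of length one and two]
The chain $1<v$ gives $\gb_1=(1/v)$ with $|B_1|=vk$. For a chain $1<M_1<v$ we
have $\gb_1=(1/n_1,0)$ and $|B_1|=M_1k$. If $J_2=\emptyset$, then
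$\gb_2=(0,1/n_2)$ and $|B_2|=vk$. If $J_2=\{1\}$, then $\gb_2=(1/v,1/n_2)$ and
$|B_2|=(v-1)k$. For distinct primes $p$ and $q$, this yields one class for
$v=p$, three for $v=p^2$ and five for $v=pq$, as found in
\cite{TsuchiyaPrime,HTY}.
\end{Example}

\begin{Example}[Chains of length three]
For a chain $1<M_1<M_2<v$ we have $\gb_1=(1/n_1,0,0)$ and $|B_1|=M_1k$. The six
data give the following groups.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{cc|cc|cc}
J_2&J_3&\gb_2&\gb_3&|B_2|/k&|B_3|/k\\ \hline
\emptyset&\emptyset&(0,\frac1{n_2},0)&(0,0,\frac1{n_3})&M_2&v\\
\emptyset&\{1\}&(0,\frac1{n_2},0)&(\frac1{n_1n_3},0,\frac1{n_3})&M_2&v-1\\
\emptyset&\{2\}&(0,\frac1{n_2},0)&(0,\frac1{n_2n_3},\frac1{n_3})&M_2&v-M_1\\
\emptyset&\{1,2\}&(0,\frac1{n_2},0)&(\frac1{n_1n_3},\frac1{n_2n_3},\frac1{n_3})&M_2&v-M_1-1\\
\{1\}&\emptyset&(\frac1{n_1n_2},\frac1{n_2},0)&(0,0,\frac1{n_3})&M_2-1&v\\
\{1\}&\{2\}&(\frac1{n_1n_2},\frac1{n_2},0)&(\frac1v,\frac1{n_2n_3},\frac1{n_3})&M_2-1&v-M_1
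\end{array}
\]
For $v=p^3$, these six groups and the five that come from shorter chains are the
eleven groups listed in \cite[Section~7]{Tsuchiya}.
\end{Example}

\end{document}
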